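\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DT}{\operatorname{DT}}
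\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\con}{\mathrm{con}}

\title[Semisimple deformations of Jacobian algebras]{Semisimple deformations of finite-dimensional Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the semisimple algebras to which a finite-dimensional Jacobian algebra can be deformed. In characteristic different from two, such a semisimple algebra exists if and only if the quiver is symmetric; we construct it by perturbing the potential, after pushing syzygies arbitrarily deep into the complete path algebra. In every characteristic there is at most one; we show this by extending the obstruction theory of the Hilbert schemes of the algebra over all of its flat deformations, including those not given by a potential. In particular, the contraction algebra of a smooth threefold flop deforms to exactly one semisimple algebra, which answers a question of Wemyss.
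\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of finding all semisimple algebras to which a given algebra deforms arises both in representation theory and in birational geometry. In the variety of $N$-dimensional algebras, each semisimple algebra has an open orbit, whose closure is an irreducible component \cite{Gabriel}. The problem asks which of these components pass through a given point. There may be many: the local algebra with radical square zero lies on all of them.

On the geometric side, consider a flopping contraction from a smooth complex threefold to the spectrum of a complete local ring. Donovan and Wemyss \cite{DW} attach to it a finite-dimensional algebra $A_\con$, the \emph{contraction algebra}. It is the Jacobian algebra of a potential on a symmetric quiver, see \cite{VdB,Davison,BW}. Suppose that the flopping curve is irreducible, with Gopakumar-Vafa invariants $n_1,n_2,\ldots$. By work of Toda \cite{Toda} and Hua-Toda \cite{HT}, we have $\dim A_\con=\sum_dd^2n_d$, and a suitable deformation of the threefold deforms $A_\con$ to
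$$
\prod_{d\geq1}M_d(\mathbb{C})^{n_d}.
$$

Wemyss has asked whether this is the only semisimple algebra to which $A_\con$ deforms; see \cite{Smoktunowicz} for the question and for partial answers. A positive answer defines the Gopakumar-Vafa invariants in terms of the ring $A_\con$ and its deformations alone. The obvious numerical invariants cannot decide the matter. For instance, $\mathbb{C}^6\times M_2(\mathbb{C})^4\times M_3(\mathbb{C})^2\times M_4(\mathbb{C})$ and $\mathbb{C}^6\times M_2(\mathbb{C})^8\times M_3(\mathbb{C})^2$ have the same dimension and the same abelianization.

Our main result answers the question for all finite-dimensional Jacobian algebras, whether or not they come from geometry.

\begin{thm}\label{thm:main}
Let $(Q,W)$ be a quiver with potential over an algebraically closed field $K$, and suppose that its Jacobian algebra $\Lambda$ is finite-dimensional.
\begin{enumerate}
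\item\label{item:exist} If $Q$ is symmetric and $\operatorname{char}K\neq2$, then $\Lambda$ deforms to a semisimple algebra.
\item\label{item:unique} If $\Lambda$ deforms to a semisimple algebra, then $Q$ is symmetric, and that semisimple algebra is unique up to isomorphism.
\end{enumerate}
In particular, the contraction algebra of a flopping contraction of a smooth complex threefold deforms to exactly one semisimple algebra.
\end{thm}

Let $\DT_n(Q,W)\in\mathbb{Z}$ be the virtual number of left ideals of codimension $n$ in $\Lambda$ (Definition \ref{def:DT}). The uniqueness in part \eqref{item:unique} is a consequence of the following formula, which also identifies the semisimple algebra.

\begin{thm}\label{thm:formula}
If $\Lambda$ deforms to $\prod_{d\geq1}M_d(K)^{n_d}$, then
$$
\sum_{n\geq0}\DT_n(Q,W)\,y^n=\prod_{d\geq1}\left(1-(-y)^d\right)^{dn_d}.
$$
\end{thm}

For contraction algebras and the deformation supplied by geometry, this product formula is due to Hua-Toda \cite{HT}, and Davison \cite{Davison} has studied its refinements for general finite-dimensional Jacobian algebras. What is new in Theorem \ref{thm:formula} is that the deformation is arbitrary. This is a real difference, since a deformation of a Jacobian algebra need not be Jacobian: Enomoto's family \cite{Enomoto} passes through a weighted surface algebra, but has non-Jacobian members \cite{BHS}. As far as we know, part \eqref{item:unique} of Theorem \ref{thm:main} was previously known only in special cases. Part \eqref{item:exist} is predicted by the realisation conjecture of Brown-Wemyss, on which see \cite{BW,Bi}. We use neither that conjecture nor any classification of potentials.

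One step of our proof resembles the work of Geuenich, Labardini-Fragoso and Miranda-Olvera \cite{GLM} on closed surfaces. They add a power of a cycle to a potential, and control the result by the following device: an unwanted term that can always be traded for longer terms of the same kind disappears in the limit \cite[Propositions 2.6 and 3.3]{GLM}. They apply it to cycles and paths. We use a similar argument one homological degree further, for the syzygies among the cyclic derivatives. On a symmetric quiver, this shows that adding \emph{any} cycles to the potential, however short, gives a flat family. The uniqueness statement needs a second ingredient, which we take from Donaldson-Thomas theory.

The paper is arranged as follows. Section \ref{sec:prelim} contains the definitions and the result on syzygies. In Section \ref{sec:potential} we deform the potential and prove part \eqref{item:exist} of Theorem \ref{thm:main}. In Section \ref{sec:algebra} we allow arbitrary deformations of the algebra, and prove Theorem \ref{thm:formula} and part \eqref{item:unique}.

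\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is an algebraically closed field and $Q$ is a finite quiver, possibly with loops and 2-cycles. An arrow $a$ goes from $t(a)$ to $h(a)$, paths are composed from right to left, and modules are left modules unless we say otherwise. We write $KQ$ for the path algebra, $F$ for the complete path algebra, $\mm\subseteq F$ for the ideal generated by the arrows, and $e_v$ for the idempotent at a vertex $v$.

A \emph{potential} $W$ is a possibly infinite linear combination of cycles of length at least two. Its \emph{Jacobian ideal} $J$ is the closure of the ideal of $F$ generated by the cyclic derivatives $\partial_aW\in e_{t(a)}Fe_{h(a)}$, and its \emph{Jacobian algebra} is $\Lambda=F/J$, see \cite{DWZ}. Every linear combination $U$ of cycles of positive length satisfies
\begin{equation}\label{eq:cyclic}
\sum_{a\in Q_1}\left(a\,\partial_aU-\partial_aU\,a\right)=0.
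\end{equation}
We fix $(Q,W)$, and assume from now on that $N:=\dim_K\Lambda$ is finite.

\begin{defi}
Let $\Alg_N$ be the affine variety of unital associative algebra structures on $K^N$, with the action of $GL_N(K)$ by change of basis.
\begin{enumerate}
\item An $N$-dimensional algebra $A$ \emph{deforms to} an algebra $B$ if the orbit of $A$ in $\Alg_N$ lies in the closure of the orbit of $B$.
\item The quiver $Q$ is \emph{symmetric} if, for all vertices $u$ and $v$, there are as many arrows $u\to v$ as arrows $v\to u$.
\end{enumerate}
\end{defi}

We will use two standard descriptions of the first notion. Let $\Omega$ be an algebraic closure of $K(\!(\eps)\!)$. If some $K[[\eps]]$-algebra $\cA$, free of finite rank, has $\cA/\eps\cA\cong A$ and $\cA\otimes_{K[[\eps]]}\Omega\cong B\otimes_K\Omega$, then $A$ deforms to $B$. Conversely, if $A$ deforms to $B$, then there are a smooth connected affine curve $C$, a point $0\in C$ and an $\mathcal{O}(C)$-algebra, free of finite rank, whose fibre is $A$ at $0$ and $B$ at every other closed point.

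\begin{lemma}[Replacing the potential by a finite one]\label{lemma:finite}
There is a finite linear combination of cycles with the same Jacobian ideal as $W$.
\end{lemma}

\begin{proof}
Choose $k\geq1$ with $\mm^k\subseteq J$. Let $W'$ be the sum of the terms of $W$ of length at most $k+1$, and let $J'$ be its Jacobian ideal. Then $\partial_aW-\partial_aW'\in\mm^{k+1}\subseteq\mm J$ for all $a$. Since $\mm J$ is open, this gives $J'\subseteq J\subseteq J'+\mm J$. Iterating, we get $J\subseteq J'+\mm^nJ$ for every $n$. As $J'$ is closed, $J=J'$.
\end{proof}

We therefore suppose that $W$ is finite. For arrows $a,b$ with $h(a)=t(b)$ there are elements $w_{ab}\in e_{t(a)}Fe_{h(b)}$ such that
\begin{equation}\label{eq:hessian}
\partial_aW=\sum_bw_{ab}\,b\qquad\text{and}\qquad\partial_bW=\sum_aa\,w_{ab}.
\end{equation}
Namely, $w_{ab}$ is obtained by deleting, in all possible ways, a cyclic occurrence of $ba$ from the terms of $W$. For each vertex $v$ we obtain a sequence $C^v_\bullet$ of projective modules
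$$
\Lambda e_v\xrightarrow{\ \delta_3\ }\bigoplus_{h(a)=v}\Lambda e_{t(a)}\xrightarrow{\ \delta_2\ }\bigoplus_{t(b)=v}\Lambda e_{h(b)}\xrightarrow{\ \delta_1\ }\Lambda e_v
$$
in degrees $3,2,1,0$, where
$$
\delta_3(u)=(ua)_a,\qquad\delta_2((u_a)_a)=\Big(\sum_au_aw_{ab}\Big)_b,\qquad\delta_1((x_b)_b)=\sum_bx_bb.
$$
It is a complex by \eqref{eq:hessian}, and the cokernel of $\delta_1$ is the simple module $S_v$. It is exact in degree $1$. Indeed, $\bigoplus_vC^v_1$ is identified with $\mm/J\mm$ and the kernel of $\delta_1$ with $J/J\mm$, and the latter is generated as a left module by the $\partial_aW$ because $J\mm$ is open.

By \eqref{eq:hessian} again, $\Hom_\Lambda(C^v_\bullet,\Lambda)$ is the corresponding complex of right modules, that is, the complex attached to $v$ and to the opposite quiver with potential.

\begin{lemma}[Exactness in degree two]\label{lemma:exact}
If $Q$ is symmetric, then $\Lambda$ is self-injective and every $C^v_\bullet$ is exact in degree $2$.
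\end{lemma}

\begin{proof}
Let $P=\Lambda e_u$, and let $H^i$ be the $i$-th cohomology of $\Hom_\Lambda(C^v_\bullet,P)$. Since $C_2^v\to C_1^v\to C_0^v$ begins a projective resolution of $S_v$, we have $H^0=\Hom(S_v,P)$ and $H^1=\Ext^1(S_v,P)$. Since the image of $\delta_3$ lies in the kernel of $\delta_2$, we also have $\Ext^2(S_v,P)\subseteq H^2$. The description of $\Hom_\Lambda(C^v_\bullet,\Lambda)$ above gives $H^2=0$ and $\dim H^3=\delta_{u,v}$.

As $\Ext^2(S_v,P)=0$ for all $v$, the minimal injective resolution of $P$ has the form
$$
0\to P\to E^0\xrightarrow{\ f\ }E^1\to0.
$$
The symmetry of $Q$ gives $C^v_1\cong C^v_2$, so the Euler characteristic of $\Hom_\Lambda(C^v_\bullet,P)$ vanishes. Hence
$$
\dim\Hom(S_v,P)=\dim\Ext^1(S_v,P)+\delta_{u,v}\qquad\text{for all }v,
$$
and so $E^1$ is isomorphic to a direct summand of $E^0$.

Let $g:E^0\to E^1$ be any homomorphism. Its restriction to the projective module $P$ lifts along $f$, and the lift extends to some $g_0\in\End(E^0)$. Then $g-fg_0$ vanishes on $P$, so $g=fg_0+g_1f$ for some $g_1\in\End(E^1)$. By minimality, $f$ lies in the radical of the module category, and hence so does $g$. Thus $E^0$ and $E^1$ have no common non-zero summand, which forces $E^1=0$.

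So $\Lambda$ is self-injective and $H^1=0$ for all $u$ and $v$. The vanishing of $H^1$ says that the complexes of right modules are exact in their degree $2$. The lemma follows by applying this to the opposite quiver with potential.
\end{proof}

To speak of syzygies we use Ginzburg's dg algebra \cite{Ginzburg}. Add to $Q$ an arrow $a^*:h(a)\to t(a)$ of degree $-1$ for each arrow $a$, and a loop $\omega_v$ of degree $-2$ at each vertex $v$. Let $\Gamma=\bigoplus_i\Gamma^i$, where $\Gamma^i$ consists of the possibly infinite linear combinations of paths of degree $i$. In particular $\Gamma^0=F$. Put $\omega=\sum_v\omega_v$. A finite linear combination $U$ of cycles of positive length on $Q$ defines a continuous graded derivation $d_U$ that vanishes on $F$ and satisfies
$$
d_U(a^*)=\partial_aU,\qquad d_U(\omega)=\sum_a(aa^*-a^*a).
$$
Its square is zero by \eqref{eq:cyclic}. Write $d=d_W$. Continuous linear maps between linearly compact vector spaces have closed image, so $d\Gamma^{-1}=J$.

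\begin{prop}[Pushing syzygies to infinity]\label{prop:push}
If $Q$ is symmetric, then every $s\in\Gamma^{-1}$ with $ds=0$ belongs to $d\Gamma^{-2}$.
\end{prop}

\begin{proof}
We first trade $s$ for syzygies that end in an arrow of $Q$.

\begin{claim}\label{claim:step}
There are $\theta\in\Gamma^{-2}$ and $s'_b\in\Gamma^{-1}e_{h(b)}$, for $b\in Q_1$, such that $s=d\theta+\sum_bs'_bb$ and $ds'_b=0$ for all $b$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:step}]
Sorting paths by their rightmost arrow, write
$$
s=\sum_au_aa^*+\sum_bs_bb,\qquad u_a\in Fe_{t(a)},\quad s_b\in\Gamma^{-1}e_{h(b)}.
$$
The coefficient of $b$ in the equation $ds=0$ reads $\sum_au_aw_{ab}=-ds_b\in J$. So the image of $(u_a)_a$ in $\bigoplus_vC^v_2$ is killed by $\delta_2$. By Lemma \ref{lemma:exact} there are $u\in F$ and $c_a\in\Gamma^{-1}e_{t(a)}$ with $u_a=ua+dc_a$. For $\theta=u\omega+\sum_ac_aa^*$ we find
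$$
d\theta=\sum_au_aa^*-\sum_aua^*a-\sum_ac_a\,\partial_aW.
$$
Every path in the last two sums has an arrow of $Q$ on the right. Hence $s-d\theta=\sum_bs'_bb$ for some $s'_b\in\Gamma^{-1}e_{h(b)}$. Applying $d$ and comparing the coefficients of $b$ gives $ds'_b=0$.
\end{proof}

Apply the claim to each $s'_b$, and continue in the same way. This produces an element $\theta_p\in\Gamma^{-2}$ for every path $p$ on $Q$, such that
$$
s-d\Big(\sum_{\operatorname{length}(p)<n}\theta_p\,p\Big)\in\Gamma^{-1}\mm^n\qquad\text{for all }n\geq1.
$$
The sum $\sum_p\theta_pp$ converges in $\Gamma^{-2}$, and $d$ maps it to $s$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The vanishing of $\Ext^2(S_v,P)$ is the Gorenstein property of Keller-Reiten \cite{KR}. The argument excluding common summands is the one used for $\tau$-rigid modules in \cite{AIR}.
\item The link between self-injectivity, exactness of $C^v_\bullet$ and vanishing of $H^{-1}(\Gamma)$ is known, see \cite{HI,IO}. The limit process used above resembles the one in the proof of \cite[Proposition 2.6]{GLM}.
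\end{enumerate}
\end{remark}

\section{Deformations of the potential}\label{sec:potential}

In this section $Q$ is symmetric. For $L\geq1$, let $\cW_L$ be the vector space spanned by the cycles of lengths $1,\ldots,L$. Cycles of length one are allowed on purpose, so the perturbed algebras may have modules on which the arrows do not act nilpotently.

\begin{thm}\label{thm:flat}
Let $V\in\cW_L$, let $d_\eps=d_{W+\eps V}$ act on $\Gamma[[\eps]]$, and put
$$
\cA=F[[\eps]]\big/d_\eps\left(\Gamma^{-1}[[\eps]]\right).
$$
Then $\cA$ is free of rank $N$ over $K[[\eps]]$, and $\cA/\eps\cA\cong\Lambda$. Moreover, $\cA$ is a quotient of the path algebra of $Q$ over $K[[\eps]]$ in which all the $\partial_a(W+\eps V)$ vanish.
\end{thm}

\begin{proof}
We have $\cA/\eps\cA=F/d\Gamma^{-1}=\Lambda$. Let $x_1,\ldots,x_N\in KQ$ lift a basis of $\Lambda$. Every element of $F[[\eps]]$ can be written as $\sum_i\lambda_ix_i+d_\eps s+\eps x'$ with $\lambda_i\in K$, $s\in\Gamma^{-1}$ and $x'\in F[[\eps]]$. Repeating this for $x'$ and passing to the $\eps$-adic limit, we see that the $x_i$ generate $\cA$ over $K[[\eps]]$. This also proves the last assertion.

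It remains to see that $\cA$ has no $\eps$-torsion. Suppose that $\eps x=d_\eps s$, and let $s_0\in\Gamma^{-1}$ be the constant term of $s$. Then $ds_0=0$, so $s_0=d\theta$ for some $\theta\in\Gamma^{-2}$ by Proposition \ref{prop:push}. Hence $s-d_\eps\theta=\eps s'$ for some $s'\in\Gamma^{-1}[[\eps]]$. Applying $d_\eps$ gives $x=d_\eps s'$.
\end{proof}

Call a $KQ$-module \emph{bad} if it has dimension at most $N$ and is a non-split extension of two simple modules. These simple modules are not required to be nilpotent.

\begin{prop}\label{prop:generic}
Suppose that $\operatorname{char}K\neq2$. For every sufficiently large $L$ there is a non-zero polynomial function $\Delta$ on $\cW_L$ with the following property: if $\Delta(U)\neq0$, then no bad module is annihilated by all the $\partial_aU$. The same polynomial has this property over every algebraically closed extension of $K$.
\end{prop}

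\begin{proof}
It is enough to treat extensions $0\to S'\to M\to S\to0$ in which $S$ and $S'$ have fixed dimension vectors $\gamma$ and $\gamma'$, as there are finitely many choices. The Euler form $\langle-,-\rangle$ of $Q$ is symmetric. Put
$$
e=1-\langle\gamma,\gamma\rangle,\qquad e'=1-\langle\gamma',\gamma'\rangle,\qquad x=-\langle\gamma,\gamma'\rangle=-\langle\gamma',\gamma\rangle.
$$
Let $P$ be the vector space of representations of $Q$ on $K^{\gamma'}\oplus K^\gamma$ for which $K^{\gamma'}$ is a subrepresentation. The block triangular base change group $G$ acts on $P$, and
$$
\dim P-\dim G=e+e'+x-2.
$$
Let $P_1$ be the constructible set of bad modules in $P$ whose diagonal blocks $S',S$ are simple and non-isomorphic. Let $P_2$ be the set of those whose diagonal blocks are simple and isomorphic. Stabilizers of points of $P_i$ have dimension $i$. If $P_2$ is non-empty, then $e'=e$ and $x=e-1$, and $\dim P_2\leq\dim P-e$ because the orbit of a simple representation has codimension $e$. Setting $c_1=e+e'+x$ and $c_2=2e$, we get, whenever $P_i$ is non-empty,
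\begin{equation}\label{eq:count}
\dim P_i-(\dim G-i)\leq c_i-1.
\end{equation}

\begin{claim}\label{claim:rank}
For $M\in P_i$, the linear map $U\mapsto(\partial_aU(M))_a$, defined on the span of all cycles of positive length, has rank at least $c_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:rank}]
All derivations below are required to vanish on the idempotents $e_v$, so they can be prescribed freely on the arrows. A derivation $D:KQ\to\End_K(M)$ satisfies
$$
\tr D(U)=\sum_a\tr\big(D(a)\,\partial_aU(M)\big),
$$
and $\tr\circ D$ vanishes on idempotents and on paths that are not cycles. So it suffices to find a $c_i$-dimensional space of derivations on which $D\mapsto\tr\circ D$ is injective.

Write
$$
M(y)=\begin{pmatrix}S'(y)&\vartheta(y)\\0&S(y)\end{pmatrix},\qquad
D(a)=\begin{pmatrix}\delta'(a)&0\\ \eta(a)&\delta(a)\end{pmatrix}.
$$
Here $\vartheta$ is a non-inner derivation with values in $\Hom_K(S,S')$. We let $\delta$, $\delta'$ and $\eta$ range over complements of the inner derivations among the derivations with values in $\End_K(S)$, $\End_K(S')$ and $\Hom_K(S',S)$, except that for $i=2$ we take $\delta'=0$. These complements are isomorphic to the corresponding $\Ext^1$-spaces, so the space of such $D$ has dimension $c_i$.

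Let $\mathfrak{a}$ be the annihilator of $S\oplus S'$ in $KQ$. Each of $\vartheta,\delta,\delta',\eta$ restricts to a bimodule homomorphism from $\mathfrak{a}$ to a simple bimodule. Since $KQ/\mathfrak{a}$ is separable, this restriction is zero only for inner derivations. For a non-inner derivation it is therefore surjective.

Suppose that $\eta\neq0$. The lower left block of $D(y)$ is $\eta(y)$ for all $y\in KQ$. Hence, for $y,z\in\mathfrak{a}$,
$$
\tr D(yz)=\tr\big(\eta(y)\vartheta(z)\big)+\tr\big(\vartheta(y)\eta(z)\big).
$$
If $(\vartheta,\eta)$ maps $\mathfrak{a}$ onto $\Hom_K(S,S')\oplus\Hom_K(S',S)$, this expression is not identically zero. Otherwise the two simple bimodules are isomorphic, we may identify $S'$ with $S$, and $\eta=\lambda\vartheta$ on $\mathfrak{a}$ for a scalar $\lambda\neq0$. The expression is then $2\lambda\tr(\vartheta(y)\vartheta(z))$, which is again not identically zero.

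Suppose that $\eta=0$ and $D\neq0$. Then $\tr\circ D=\tr\circ\delta+\tr\circ\delta'$. If only one of $\delta,\delta'$ is non-zero, it maps $\mathfrak{a}$ onto the relevant matrix algebra. If both are non-zero, then $S\not\cong S'$, and $(\delta,\delta')$ maps $\mathfrak{a}$ onto $\End_K(S)\oplus\End_K(S')$. In either case $\tr\circ D\neq0$.
\end{proof}

The set of $M\in P$ for which the map of Claim \ref{claim:rank} has rank less than $c_i$ on $\cW_L$ is closed, and it decreases with $L$. These sets stabilize, so for large $L$ they do not meet $P_i$. For such $L$, the set
$$
Z_i=\{(M,U)\in P_i\times\cW_L\mid\partial_aU(M)=0\text{ for all }a\}
$$
has dimension at most $\dim P_i+\dim\cW_L-c_i$. The non-empty fibres of $Z_i\to\cW_L$ are $G$-stable, so their dimension is at least $\dim G-i$. By \eqref{eq:count}, the image of $Z_i$ has dimension less than $\dim\cW_L$. Take $\Delta\neq0$ vanishing on all these images. The conditions involved are constructible and defined over $K$, so the conclusion persists over algebraically closed extensions.
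\end{proof}

\begin{proof}[Proof of part \eqref{item:exist} of Theorem \ref{thm:main}]
Take $L$ and $\Delta$ as in Proposition \ref{prop:generic}, with $W\in\cW_L$. Choose $V\in\cW_L$ with $\Delta(W+V)\neq0$. Then $\Delta(W+\eps V)$ is a non-zero element of $\Omega$.

Let $\cA$ be the algebra of Theorem \ref{thm:flat}. If $\cA\otimes_{K[[\eps]]}\Omega$ were not semisimple, it would have a non-split extension of two simple modules. Such a module is cyclic, so its dimension is at most $N$. It would be a bad $\Omega Q$-module annihilated by all the $\partial_a(W+\eps V)$, which is impossible. So $\cA\otimes_{K[[\eps]]}\Omega$ is a product of matrix algebras over $\Omega$, and $\Lambda$ deforms to the same product over $K$.
\end{proof}

\begin{remark}
Theorem \ref{thm:flat} is a finite-dimensional counterpart of the result of Berger-Taillefer \cite{BT} that adding lower order terms to the potential of a graded 3-Calabi-Yau algebra gives a flat deformation.
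\end{remark}

\section{Deformations of the algebra}\label{sec:algebra}

In this section the quiver $Q$ and the characteristic of $K$ are arbitrary. We first state the result on virtual classes that we need. It is a special case of \cite[Propositions 5.6 and 7.2]{BF}, combined with conservation of number \cite[Proposition 10.2]{Fulton}.

Let $X$ be a smooth variety of dimension $n$, and let $Z\subseteq X$ be a proper closed subscheme with ideal sheaf $\cI_Z$. Let $\cE$ be a vector bundle of rank $n$ on $Z$ with a surjection $\cE^\vee\to\cI_Z/\cI_Z^2$. The surjection embeds the normal cone of $Z$ in $\cE$. Intersecting this cone with the zero section gives a zero-cycle class $[Z]^\vir$.

\begin{prop}[Behrend-Fantechi]\label{prop:BF}
\begin{enumerate}
\item\label{item:smooth} If $Z$ is smooth, with normal bundle $\mathcal{N}$, then on each component of $Z$ the class $[Z]^\vir$ is the top Chern class of $\cE/\mathcal{N}$.
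\item\label{item:family} Let $C$ be a smooth connected curve, and let $Y\subseteq X\times C$ be a closed subscheme, proper over $C$, with ideal sheaf $\cI$. Let $\cE$ be a vector bundle of rank $n$ on $Y$ with a surjection $\cE^\vee\to\cI/\cI^2$. Equip each fibre $Y_c\subseteq X$ with the induced surjection. Then $\deg[Y_c]^\vir$ does not depend on the closed point $c\in C$.
\end{enumerate}
\end{prop}

If $Z$ is finite and non-empty, then its normal cone has the same dimension as $\cE$, and so $\deg[Z]^\vir>0$.

For a dimension vector $\dd$, let $X^\dd$ be the non-commutative Hilbert scheme of $Q$, see \cite{ER}. It parametrizes pairs $(M,m)$, where $M$ is a $KQ$-module of dimension vector $\dd$ and $m=(m_v)_v$ generates $M$. It is a smooth quasi-projective variety, obtained as a free quotient by $\prod_vGL_{\dd_v}$. It carries a tautological bundle $M=\bigoplus_vM_v$, on which $KQ$ acts. Put
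$$
\cG=\bigoplus_v\End(M_v),\qquad\cR=\bigoplus_a\Hom(M_{t(a)},M_{h(a)}).
$$
The infinitesimal action of the group gives an exact sequence
\begin{equation}\label{eq:tangent}
0\to\cG\to\cR\oplus M\to TX^\dd\to0.
\end{equation}
Using the trace pairing, we write sections of $\cR^\vee$ as tuples $\rho=(\rho_a)_a$ with $\rho_a:M_{h(a)}\to M_{t(a)}$. The dual of \eqref{eq:tangent} then identifies $T^*X^\dd$ with the kernel of the surjection
\begin{equation}\label{eq:mu0}
\mu_0:\cR^\vee\oplus M^\vee\to\cG,\qquad\mu_0(\rho,\beta)=\sum_a(a\rho_a-\rho_aa)+\sum_vm_v\beta_v.
\end{equation}

Let $J_0$ be the kernel of $KQ\to\Lambda$. If $\mm^k\subseteq J$, then $J_0$ is generated by the $\partial_aW$ and the paths of length $2k$, and these paths lie in $J_0^2$. Therefore
\begin{equation}\label{eq:J0}
J_0=(\partial_aW\mid a\in Q_1)+J_0^2.
\end{equation}

\begin{defi}\label{def:DT}
Let $Z^\dd\subseteq X^\dd$ be the subscheme on which $J_0$ acts as zero. It is the projective scheme of quotients of the left module $\Lambda$ with dimension vector $\dd$. By \eqref{eq:cyclic}, the pair $((\partial_aW)_a,0)$ is a section of $T^*X^\dd$. By \eqref{eq:J0}, this section induces a surjection from $TX^\dd|_{Z^\dd}$ onto the conormal sheaf of $Z^\dd$. We set
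$$
\DT_\dd(Q,W)=\deg[Z^\dd]^\vir,\qquad\DT_n(Q,W)=\sum_{|\dd|=n}\DT_\dd(Q,W),
$$
where $|\dd|=\sum_v\dd_v$.
\end{defi}

These are the usual framed Donaldson-Thomas invariants, as in \cite{Szendroi,HT}.

Now let $C$ be a smooth connected affine curve with coordinate ring $R$, and let $\cA$ be an $R$-algebra, free of rank $N$, whose fibre at a point $0\in C$ is $\Lambda$. We will freely replace $C$ by a connected affine \'etale neighbourhood of $0$. In particular, we may assume that the ideal of $0$ is generated by an element $\eps\in R$.

\begin{lemma}[Lifting the relations and the cyclic identity]\label{lemma:lift}
After such a replacement, $\cA=RQ/I$ for an ideal $I$ that reduces to $J_0$ at $0$, and there are elements $r_a\in e_{t(a)}Ie_{h(a)}$ such that:
\begin{enumerate}
\item $r_a\equiv\partial_aW$ modulo $\eps$;
\item\label{item:generate} $I=(r_a\mid a\in Q_1)+I^2$;
\item\label{item:syzygy} there are finitely many arrows $a_k$, vertices $v_k$, and elements $u_k\in e_{v_k}RQe_{t(a_k)}$ and $u'_k\in e_{h(a_k)}RQe_{v_k}$, for which
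$$
\sum_a(ar_a-r_aa)-\eps\sum_ku_k\,r_{a_k}\,u'_k\in I^2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Complete systems of orthogonal idempotents lift along nilpotent ideals, so the scheme of such systems in $\cA$ is smooth over $C$. Hence the $e_v$ lift to $\cA$ after an \'etale base change. Lifting the arrows as well, we get a homomorphism $RQ\to\cA$. By Nakayama's lemma it is surjective after shrinking $C$. Let $I$ be its kernel.

Since $\cA$ is free, we have $I\cap\eps RQ=\eps I$ and $I/\eps I=J_0$. So we can lift $\partial_aW$ to some $r_a\in e_{t(a)}Ie_{h(a)}$. The algebra $RQ$ is finitely generated and $\cA$ is free of finite rank, so $I$ is finitely generated as a left ideal. Thus $I/I^2$ is a finitely generated $R$-module. Its fibre at $0$ is $J_0/J_0^2$, which is generated as a bimodule by the $\partial_aW$, by \eqref{eq:J0}. Nakayama's lemma gives \eqref{item:generate} after shrinking $C$ once more.

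By \eqref{eq:cyclic}, the element $\sum_a(ar_a-r_aa)$ lies in $I\cap\eps RQ=\eps I$. It is therefore $\eps z$ for some $z\in\bigoplus_ve_vIe_v$. Expanding $z$ by means of \eqref{item:generate} gives \eqref{item:syzygy}.
\end{proof}

Let $Y^\dd\subseteq X^\dd\times C$ be the subscheme on which $I$ acts as zero, and let $\cI$ be its ideal sheaf. It parametrizes the quotients of the left module $\cA$ with dimension vector $\dd$. Hence it is projective over $C$, it is empty for $|\dd|>N$, and its fibre at $0$ is $Z^\dd$.

\begin{prop}\label{prop:extend}
After shrinking $C$, for every $\dd$ there are a vector bundle $\cE$ on $Y^\dd$ and a surjection $\cE^\vee\to\cI/\cI^2$ such that
\begin{equation}\label{eq:classE}
[\cE]=[\cR^\vee]+[M^\vee]-[\cG]
\end{equation}
in the Grothendieck group of vector bundles, and $\deg[Y^\dd_c]^\vir=\DT_\dd(Q,W)$ for every closed point $c\in C$.
\end{prop}

\begin{proof}
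On $X^\dd\times C$, consider the section $\sigma=((r_a)_a,0)$ of $\cR^\vee\oplus M^\vee$. The ideal sheaf $\cI$ is locally generated by the matrix entries of the elements of $I$ acting on $M$, and the entries of elements of $I^2$ lie in $\cI^2$. So, by part \eqref{item:generate} of Lemma \ref{lemma:lift}, $\sigma$ induces a surjection
$$
\overline{\sigma}:(\cR\oplus M)|_{Y^\dd}\to\cI/\cI^2.
$$
Deform \eqref{eq:mu0} to the bundle map
$$
\mu:\cR^\vee\oplus M^\vee\to\cG,\qquad\mu(\rho,\beta)=\mu_0(\rho,\beta)-\eps\sum_ku_k\,\rho_{a_k}\,u'_k.
$$
By part \eqref{item:syzygy} of Lemma \ref{lemma:lift}, $\mu(\sigma)$ is a section of $\cI^2\cG$. This means that $\overline{\sigma}\circ\mu^\vee=0$ on $Y^\dd$.

Over $0\in C$ the map $\mu$ equals $\mu_0$, so it is surjective there. As $Y^\dd$ is proper over $C$, we can shrink $C$ so that $\mu$ is surjective on all of $Y^\dd$. Only finitely many $\dd$ need to be considered. Let $\cE$ be the kernel of $\mu|_{Y^\dd}$. It is a vector bundle satisfying \eqref{eq:classE}, so its rank is $\dim X^\dd$. Its dual is the cokernel of $\mu^\vee|_{Y^\dd}$, so $\overline{\sigma}$ factors through a surjection $\cE^\vee\to\cI/\cI^2$.

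At $c=0$, the bundle $\cE$ is $T^*X^\dd|_{Z^\dd}$ and the surjection is that of Definition \ref{def:DT}. The last assertion now follows from part \eqref{item:family} of Proposition \ref{prop:BF}.
\end{proof}

For the rest of the argument we suppose that $\Lambda$ deforms to a semisimple algebra $B$. We choose $C$ and $\cA$ accordingly, apply Lemma \ref{lemma:lift} and Proposition \ref{prop:extend}, and fix a closed point $c\neq0$. Thus $B\cong KQ/I_c$, where $I_c$ is the specialization of $I$ at $c$.

\begin{prop}\label{prop:symmetric}
The quiver $Q$ is symmetric.
\end{prop}

\begin{proof}
Let $\dd$ be the unit vector at a vertex $v$. The only $\Lambda$-module of dimension vector $\dd$ is $S_v$, so $Z^\dd$ is supported at one point and $\DT_\dd(Q,W)>0$. By Proposition \ref{prop:extend}, $Y^\dd_c$ is non-empty. So $B$ has a one-dimensional module $T_v$ supported at $v$.

Let $u\neq v$. An extension $0\to T_v\to M\to T_u\to0$ of $KQ$-modules is given by one scalar for each arrow $u\to v$, and it splits only if all these scalars vanish. The ideal $I_c$ maps $M$ into $T_v$ and kills $T_v$. In particular $I_c^2M=0$, so $M$ is a $B$-module as soon as it is killed by the specializations of the $r_a$. Such a specialization can act non-trivially only if $a$ is an arrow $v\to u$, and then its action depends linearly on our scalars.

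If there were more arrows $u\to v$ than arrows $v\to u$, these linear equations would have a non-zero solution, and $B$ would not be semisimple. Exchanging $u$ and $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Write $B=\prod_j\End_K(L_j)$, and let $d_j=\dim L_j$. As a left module, $B=\bigoplus_jL_j\otimes L_j^\vee$. Hence the disjoint union of the schemes $Y^\dd_c$ is the disjoint union, over all tuples $(k_j)_j$ with $0\leq k_j\leq d_j$, of the smooth varieties
$$
H=\prod_j\operatorname{Gr}(L_j^\vee,k_j),
$$
where $\operatorname{Gr}(L_j^\vee,k_j)$ is the Grassmannian of $k_j$-dimensional quotients. On $H$ we have $M=\bigoplus_jL_j\otimes\mathcal{Q}_j$, with $\mathcal{Q}_j$ the universal quotient bundle. In particular $|\dd|=\sum_jk_jd_j$, and
\begin{equation}\label{eq:TH}
[TH]=[M]-\sum_j[\mathcal{Q}_j^\vee\otimes\mathcal{Q}_j].
\end{equation}

Let $\mathcal{N}$ be the normal bundle of $H$ in $X^\dd$. By \eqref{eq:tangent},
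$$
[\mathcal{N}]=[\cR]+[M]-[\cG]-[TH].
$$
Proposition \ref{prop:symmetric} gives $\cR\cong\cR^\vee$. Together with \eqref{eq:classE} and \eqref{eq:TH}, this yields
$$
[\cE/\mathcal{N}]=[M^\vee]-[M]+[TH]=[M^\vee]-\sum_j[\mathcal{Q}_j^\vee\otimes\mathcal{Q}_j]=[T^*H].
$$
By part \eqref{item:smooth} of Proposition \ref{prop:BF}, the contribution of $H$ to $\deg[Y^\dd_c]^\vir$ is
$$
(-1)^{\dim H}\chi(H)=\prod_j(-1)^{k_j(d_j-k_j)}\binom{d_j}{k_j}.
$$
Since $k(d-k)\equiv k(d-1)$ modulo $2$, Proposition \ref{prop:extend} gives
$$
\sum_n\DT_n(Q,W)\,y^n=\prod_j\sum_{k=0}^{d_j}\binom{d_j}{k}\left((-1)^{d_j-1}y^{d_j}\right)^k=\prod_j\left(1-(-y)^{d_j}\right)^{d_j}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of part \eqref{item:unique} of Theorem \ref{thm:main}]
The quiver is symmetric by Proposition \ref{prop:symmetric}. By Theorem \ref{thm:formula}, the polynomial $\prod_d(1-y^d)^{dn_d}$ depends only on $(Q,W)$. Its coefficients determine $n_1,n_2,\ldots$ one after the other, and hence determine $B$.
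\end{proof}

The assertion of Theorem \ref{thm:main} on contraction algebras follows, since they are finite-dimensional Jacobian algebras of symmetric quivers. We close with some consequences. The first extends Toda's dimension formula to potentials that are not assumed to come from a flop.

\begin{coro}
Suppose that $Q$ has one vertex and that $\operatorname{char}K\neq2$. Let $n_d$ be the exponents in Theorem \ref{thm:formula}. They are non-negative integers, and
$$
\dim_K\Lambda=\sum_{d\geq1}d^2n_d,\qquad n_1=\dim_K\Lambda^{\mathrm{ab}}.
$$
\end{coro}

\begin{proof}
The first assertions follow from part \eqref{item:exist} of Theorem \ref{thm:main}. For $|\dd|=1$, the variety $X^\dd$ is an affine space with one coordinate for each loop, and $Z^\dd=\operatorname{Spec}\Lambda^{\mathrm{ab}}$ is finite and locally cut out by one equation for each loop. So $\DT_1(Q,W)$ is the length of $Z^\dd$. It equals $n_1$ by Theorem \ref{thm:formula}.
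\end{proof}

\begin{coro}
Let $A_\con$ and $A'_\con$ be the contraction algebras of two irreducible flopping curves in smooth complex threefolds. If $A'_\con$ deforms to $A_\con$, then the two curves have the same Gopakumar-Vafa invariants.
\end{coro}

\begin{proof}
Deformation is transitive, so $A'_\con$ deforms to the semisimple algebras of both curves. These are isomorphic by Theorem \ref{thm:main}.
\end{proof}

\begin{ex}
Take a triangulation of a once-punctured closed surface of genus $g\geq1$, and the potential of \cite{GLM} that involves the $n$-th power of the cycle around the puncture. In characteristic zero, its Jacobian algebra has dimension $n(12g-6)^2$ by \cite{Ladkani}, which is the dimension of $M_{12g-6}(K)^n$. The quiver has arrows but no 2-cycles, so it is not symmetric. By Theorem \ref{thm:main}, this algebra deforms to no semisimple algebra at all.
\end{ex}

\begin{remark}
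\begin{enumerate}
\item The only property of the elements $\partial_aW\in\mm$ used in this section is the identity \eqref{eq:cyclic}. That identity and the proof of Lemma \ref{lemma:finite} are compatible with truncation by path length. Hence part \eqref{item:unique} of Theorem \ref{thm:main} also holds for the finite-dimensional Jacobian algebras of hyperpotentials \cite{Ladkani} whose relations lie in $\mm$.
\item The hypothesis $\operatorname{char}K\neq2$ enters only in Claim \ref{claim:rank}. We do not know whether part \eqref{item:exist} of Theorem \ref{thm:main} holds without it.
\end{enumerate}
\end{remark}

\end{document}
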